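\documentclass[10pt, oneside, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mo}{\mathfrak{M}_{0}}
\newcommand{\Ml}{\mathfrak{M}_{0}^{lin}}
\newcommand{\CH}{\mathfrak{C}_{Het}}

\begin{document}

\title{A Short Proof of Size Control for\\ Heteroskedasticity Robust Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heteroskedasticity robust tests can overreject badly when they use asymptotic
critical values. P\"{o}tscher and Preinerstorfer proved that, under a condition
on the design and the hypothesis, there are critical values that control size
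under every form of heteroskedasticity, that there is a smallest one, and that
all significance levels up to a positive threshold are attained exactly. We give
a short and self-contained proof of their entire theorem. It conditions on all
disturbances except one of largest variance and factors a polynomial in the
remaining variable. A second short argument gives an explicit size-controlling
critical value under a condition that is also necessary, for any number of
restrictions.
\end{abstract}

\section{Introduction}

Linear restrictions in a regression with heteroskedastic errors are commonly
tested with Wald statistics built from the covariance estimators of
\citet{E63} and \citet{W80}, or from their reweighted versions HC1--HC4. With
asymptotic critical values these tests can be far from their nominal level; see,
e.g., \citet{MacW85}. Raising the critical value need not help:
\citet{PP2016} exhibit testing problems in which the size is one for every
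critical value.

The basic positive result is Theorem 5.1 of \citet{PP21}, a paper to which we
refer as PP. It gives checkable conditions under which the robust statistic and
the classical $F$-statistic can be size controlled at every level. It also shows
that a smallest size-controlling critical value exists and gives a range of
levels that are attained exactly. The proof passes through a result on groupwise
heteroskedasticity (Theorem A.1 in PP). It determines the column spaces of the
degenerate limits of projected and normalized covariance matrices (Proposition
B.2 in PP), applies the general theory of \citet{PP3} (Proposition 5.12 and
Lemmata 5.11, 5.16, and 5.19 there) together with Lemma 5.15 of \citet{PP2016},
and finally identifies the abstract threshold of that theory with an explicit
one. \citet{PP24} weaken the condition in the case of a single restriction,
again by means of the general theory. We know of no other proof of the theorem.

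In the present paper we deduce every assertion of the theorem from one
inequality for the size function, namely (\ref{key}) below. Its source is the
fact that a polynomial in one variable with given leading coefficient is small
only near its roots. Limits of covariance matrices, singular Gaussian measures,
and the behavior of the test statistic on their supports do not enter, and the
explicit threshold appears directly. No result from the papers just cited is
used. Our argument exploits that the errors are independent and that the
statistics are rational functions, so it does not replace the general theory for
other purposes such as autocorrelation robust testing.

We also give a second, independent proof of the existence of size-controlling
critical values. It produces a closed formula and needs only a condition that PP
showed to be necessary. This disproves, for any number of restrictions, the
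conjecture in Remark 5.8 of PP that this condition is not always sufficient. For
a single restriction the conjecture was disproved by \citet{PP24}.

Several ingredients are known. Writing a test statistic as a ratio of
polynomials in order to see that its level sets are null sets is a device used
in PP (proof of Lemma D.1). The passage from continuity of the size function to
exact size and to smallest critical values is as in \citet{PP3}. Our bound for
polynomials is a crude form of classical estimates of Cartan and P\'{o}lya, for
which see \citet{Lub}; the multivariate inequality of \citet{CW} is not needed.
The second proof uses a projection inequality, a version of which PP apply to
restricted residuals when all coefficients are tested (proof of their Remark
6.10(ii)). The closest precedent for the resulting tail bound is
\citet{Hansen}, who bounds the coverage probability of jackknife confidence
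intervals for a scalar parameter by means of the Cauchy distribution.

Section \ref{frame} fixes notation and Section \ref{intui} explains the idea.
The results are stated in Section \ref{results}. Section \ref{gen} records what
else the proof yields, and Section \ref{concl} concludes. Appendix \ref{appA}
contains the complete proof of the theorem of PP, and Appendix \ref{appB} the
second argument.

\section{Framework\label{frame}}

The setting is that of PP. We observe $\mathbf{Y}=X\beta+\mathbf{U}$, where the
nonrandom $n\times k$ matrix $X$ has rank $k$, $1\leq k<n$, and
$\beta\in\R^{k}$. The vector $\mathbf{U}$ is distributed as
$N(0,\sigma^{2}\Sigma)$ with $0<\sigma^{2}<\infty$ and with $\Sigma$ in
\[
\CH=\Big\{\diag(\tau_{1}^{2},\ldots,\tau_{n}^{2}):\tau_{i}>0\text{ for all }i,\
\textstyle\sum_{i=1}^{n}\tau_{i}^{2}=1\Big\}.
\]
The law of $\mathbf{Y}$ is written $P_{\mu,\sigma^{2}\Sigma}$, where
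$\mu=X\beta$. The null hypothesis is $R\beta=r$ for a $q\times k$ matrix $R$ of
rank $q\geq1$ and $r\in\R^{q}$. Put $\Mo=\{X\beta:R\beta=r\}$ and
$\Ml=\{X\beta:R\beta=0\}$, as well as
\[
A=R(X'X)^{-1}X',\qquad H=(h_{ij})=X(X'X)^{-1}X',\qquad \hat{u}(y)=y-Hy.
\]
Thus $Ay$ is the least-squares estimator of $R\beta$ and $\hat{u}(y)$ is the
residual vector. With $e_{1},\ldots,e_{n}$ the standard basis of $\R^{n}$, let
\[
I_{1}=\{i:e_{i}\notin\Ml\}.
\]
For $i\notin I_{1}$ we have $Ae_{i}=0$ and $\hat{u}(e_{i})=0$. Since $A$ has
rank $q$, the set $I_{1}$ is not empty.

Given constants $d_{i}>0$ (for example the HC0--HC4 weights), define
\[
\hat{\Omega}_{Het}(y)=A\diag\big(d_{1}\hat{u}_{1}^{2}(y),\ldots,
d_{n}\hat{u}_{n}^{2}(y)\big)A',\qquad
\hat{\Omega}_{uc}(y)=\frac{\Vert\hat{u}(y)\Vert^{2}}{n-k}AA'.
\]
The robust statistic $T_{Het}$ and the uncorrected statistic $T_{uc}$ result
from using these matrices for $\hat{\Omega}$ in
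\[
T(y)=\begin{cases}
(Ay-r)'\hat{\Omega}^{-1}(y)(Ay-r)&\text{if }\det\hat{\Omega}(y)\neq0,\\
0&\text{otherwise.}
\end{cases}
\]
Both matrices are nonnegative definite. The matrix $\hat{\Omega}_{uc}$ is
singular exactly on $\spn(X)$. Because the $d_{i}$ are positive,
$\hat{\Omega}_{Het}$ is singular exactly on
$\mathsf{B}=\{y:\rank(A\diag(\hat{u}(y)))<q\}$. The size of the test with
critical value $C$ is
\[
s(C)=\sup_{\mu_{0}\in\Mo}\ \sup_{0<\sigma^{2}<\infty}\ \sup_{\Sigma\in\CH}
P_{\mu_{0},\sigma^{2}\Sigma}(T\geq C).
\]

\section{Some intuition on why one disturbance suffices\label{intui}}

For fixed variances, the null rejection probability is continuous in $C$ and
tends to zero as $C\rightarrow\infty$. The difficulty is to obtain this
uniformly in the variances, whose ratios are unbounded.

Under the null, $T$ is a ratio $N/D$ of homogeneous polynomials of degree $2q$
in the disturbances with indices in $I_{1}$. By scale invariance, the largest of
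their variances may be taken to be one; say it has index $i$. If $T$ put much
mass just below a value $b\leq\infty$, the polynomial $F=D-N/b$ would often be
close to zero. Now hold all disturbances but the $i$-th fixed. Then $F$ is a
polynomial in a single standard normal variable, and by homogeneity its
coefficient of degree $2q$ is the constant $F(e_{i})$. If this constant is not
zero, $F$ is rarely small, wherever its roots lie. The other variances affect
only the roots and are therefore irrelevant. The conditions of the theorem below
say that $D(e_{i})>0$ for $i\in I_{1}$, and its threshold $C^{\ast}$ is the
point beyond which all these $F(e_{i})$ are positive.

\section{Size control results for $T_{Het}$ and $T_{uc}$\label{results}}

The following is Theorem 5.1 of PP, with the two statistics treated
together.\footnote{For $T_{Het}$, PP also list Assumption \ref{ass} below and
point out that it follows from (\ref{condHet}). The proof of Theorem \ref{main}
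does not use it.}

\begin{theorem}\label{main}
Suppose that either $T=T_{uc}$ and
\begin{equation}\label{condUc}
e_{i}\notin\spn(X)\quad\text{for every }i\in I_{1},
\end{equation}
or $T=T_{Het}$ and
\begin{equation}\label{condHet}
e_{i}\notin\mathsf{B}\quad\text{for every }i\in I_{1}.
\end{equation}
Let $0<\alpha<1$. Then:

(a) There is a real number $C$ with $s(C)\leq\alpha$.

(b) The numbers
\[
C^{\ast}=\max_{i\in I_{1}}T(\mu_{0}+e_{i}),\qquad
\alpha^{\ast}=\sup_{C>C^{\ast}}\ \sup_{\Sigma\in\CH}P_{\mu_{0},\Sigma}(T\geq C)
\]
are the same for all $\mu_{0}\in\Mo$, and $\alpha^{\ast}>0$. If
$\alpha\leq\alpha^{\ast}$, there is a real number $C$ with $s(C)=\alpha$.

(c) The set $\{C\in\R:s(C)\leq\alpha\}$ has a smallest element
$C_{\Diamond}(\alpha)$. If the equation $s(C)=\alpha$ has a solution, then
$C_{\Diamond}(\alpha)$ is its smallest solution.
\end{theorem}

Condition (\ref{condUc}) says that $h_{ii}<1$ for all $i\in I_{1}$. It follows
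from (\ref{condHet}), since $\spn(X)\subseteq\mathsf{B}$. The converse fails,
for instance when the means of three or more groups are compared (Example 5.5 in
PP). The next theorem shows that (\ref{condUc}) decides whether size control is
possible for $T_{Het}$ as well. Its negative part needs Assumption 1 of PP,
without which $T_{Het}$ vanishes identically.

\begin{assumption}\label{ass}
The vectors $Ae_{j}$ with $e_{j}\notin\spn(X)$ span $\R^{q}$.
\end{assumption}

\begin{theorem}\label{explicit}
Let $T=T_{Het}$ or $T=T_{uc}$. In the latter case put $d_{i}=1/(n-k)$.

(a) Suppose (\ref{condUc}) holds, and let
$L=\sum_{i\in I_{1}}d_{i}^{-1}(1-h_{ii})^{-2}$. Then
\begin{equation}\label{tail}
s(C)\leq n\sqrt{L/C}\qquad\text{for every }C>0.
\end{equation}
In particular, $s(n^{2}L/\alpha^{2})\leq\alpha$ for $0<\alpha<1$. Part (c) of
Theorem \ref{main} holds as well.

(b) Suppose (\ref{condUc}) fails and, if $T=T_{Het}$, that Assumption \ref{ass}
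holds. Then $s(C)=1$ for every real $C$.
\end{theorem}

Part (b) is due to PP (Proposition 5.7); we include its proof for completeness.

\begin{remark}
\emph{(Magnitude of the explicit critical value)} For the HC3 weights
$d_{i}=(1-h_{ii})^{-2}$ we have $L\leq n$. Hence $n^{3}/\alpha^{2}$ controls
size for all $X$ and $R$ satisfying (\ref{condUc}). Such values are much too
large for applications. They certify that $C_{\Diamond}(\alpha)$ exists and
bound the range in which it has to be sought.
\end{remark}

\section{Generalizations\label{gen}}

The proof of Theorem \ref{main} uses only Properties (P1)--(P3) listed in
Appendix \ref{appA}. It therefore covers two further known results. We use the
notation $N$, $D$, and $t=N/D$ of that appendix.

\subsection{Test statistics using restricted residuals}

Replace $\hat{u}(y)$ by the orthogonal projection of $y-\mu_{0}$ onto
$(\Ml)^{\bot}$, and $n-k$ by $n-k+q$. This gives the statistics
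$\tilde{T}_{Het}$ and $\tilde{T}_{uc}$ of PP. Form $N$ and $D$ from the
corresponding covariance estimator evaluated at $\mu_{0}+u$. Then (P1) holds as
before. Property (P2) is automatic for $\tilde{T}_{uc}$, and for
$\tilde{T}_{Het}$ it is a hypothesis of Theorem 6.4 in PP. Property (P3) may
fail. However, apart from giving $\alpha^{\ast}>0$, it serves only to show that
$t$ is not constant on $\{D>0\}$. For $\tilde{T}_{Het}$ this is again a
hypothesis of that theorem. For $\tilde{T}_{uc}$ it holds because $t$ vanishes
on $\spn(X)^{\bot}\setminus\{0\}$ and is positive on $\spn(X)\setminus\Ml$. We
thus also obtain Theorem 6.4 of PP, which does not assert $\alpha^{\ast}>0$.

\subsection{A single restriction}

Let $q=1$ and $T=T_{Het}$, and assume only (\ref{condUc}). Here
$N(u)=(Au)^{2}$ and $D(u)=\sum_{j}d_{j}(Ae_{j})^{2}\hat{u}_{j}^{2}(u)$. If
$D(e_{i})=0$ for some $i\in I_{1}$, then $(Ae_{j})\hat{u}_{j}(e_{i})=0$ for all
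$j$. The case $j=i$ gives $Ae_{i}=0$, as $h_{ii}<1$. Hence neither $N$ nor $D$
involves $u_{i}$. Deleting all such indices from $I_{1}$ leaves a nonempty set
(as $A\neq0$), does not change $C^{\ast}$, and restores (P2). So all conclusions
of Theorem \ref{main} hold. This is Theorem 2.2, Parts 1 and 2, of \citet{PP24},
to whom the observation that these coordinates can be discarded is due.

\section{Conclusion\label{concl}}

Under arbitrary heteroskedasticity, the randomness in one disturbance of largest
variance is enough to make the size a continuous function of the critical value
on $[C^{\ast},\infty)$ that vanishes at infinity. The theorem of PP follows from
this. For existence alone, condition (\ref{condUc}) suffices for any number of
restrictions. We make no claim about exact size for $T_{Het}$ when $q>1$ and
(\ref{condHet}) fails.

\appendix

\section{Appendix: Proof of Theorem \ref{main}\label{appA}}

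\textbf{Step 1: Two polynomials.} For $u\in\R^{n}$ let
\[
D(u)=\det\hat{\Omega}(u),\qquad N(u)=(Au)'\adj(\hat{\Omega}(u))Au,
\]
where $\adj$ is the adjugate (equal to $1$ if $q=1$). Put $t=N/D$ where
$D\neq0$, and $t=0$ elsewhere. Every $\mu_{0}\in\Mo$ satisfies $A\mu_{0}=r$ and
$\hat{u}(\mu_{0})=0$, so $T(\mu_{0}+u)=t(u)$. In particular, neither
$C^{\ast}=\max_{i\in I_{1}}t(e_{i})$ nor $\alpha^{\ast}$ depends on $\mu_{0}$.
We note three properties.

\begin{enumerate}
\item[(P1)] \emph{$N$ and $D$ are nonnegative homogeneous polynomials of degree
$m=2q$ in the variables $u_{i}$, $i\in I_{1}$.} Indeed, $\hat{\Omega}(u)$ is
nonnegative definite, its entries are quadratic forms in $\hat{u}(u)$, and the
other variables occur neither in $Au$ nor in $\hat{u}(u)$.

\item[(P2)] \emph{$D(e_{i})>0$ for all $i\in I_{1}$.} This is (\ref{condUc}) for
$T_{uc}$ and (\ref{condHet}) for $T_{Het}$.

\item[(P3)] \emph{$t$ is unbounded.} Choose $u$ with $D(u)>0$, and
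$v\in\spn(X)$ with $Av\neq0$ (note that $AX=R$). Then
$\hat{\Omega}(u+\lambda v)=\hat{\Omega}(u)$ is positive definite, and so
$t(u+\lambda v)\rightarrow\infty$ as $\lambda\rightarrow\infty$.
\end{enumerate}

Let $\mathbf{z}_{1},\ldots,\mathbf{z}_{n}$ be independent standard normal
variables. By (P1), $t$ is a scale invariant function of the coordinates in
$I_{1}$. We may thus divide the corresponding disturbances by the largest of
their standard deviations, which gives
\begin{equation}\label{size}
s(C)=\sup_{\Sigma\in\CH}P_{\mu_{0},\Sigma}(T\geq C)
=\sup_{\tau}\Pr(t(\mathbf{u})\geq C),\qquad
\mathbf{u}=(\tau_{i}\mathbf{z}_{i})_{i\in I_{1}}.
\end{equation}
Here and below, $\tau$ ranges over the vectors in $(0,1]^{I_{1}}$ with
$\max_{i}\tau_{i}=1$.

\medskip\noindent
\textbf{Step 2: Continuity from the right.} By (P3), $t$ is not constant on
$\{D>0\}$. So for every real $C$ the polynomial $(N-CD)D$ is not identically
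zero. Its zero set is therefore a Lebesgue null set, and it contains $\{t=C\}$.
Hence
\[
s(C)=\sup_{\tau}\Pr(t(\mathbf{u})>C)
=\sup_{\tau}\sup_{b>C}\Pr(t(\mathbf{u})\geq b)=\sup_{b>C}s(b).
\]
Thus the nonincreasing function $s$ is right-continuous on $\R$, and
$\alpha^{\ast}=s(C^{\ast})$. This number is positive, because
$\{t>C^{\ast}\}=\{D>0,\ N>C^{\ast}D\}$ is open and, by (P3), not empty.

\medskip\noindent
\textbf{Step 3: Continuity from the left.} Put $s(\infty)=0$ and $1/\infty=0$.
Fix $b\in(C^{\ast},\infty]$ and let $F=D-N/b$. By (P2),
\[
c:=\min_{i\in I_{1}}F(e_{i})
=\min_{i\in I_{1}}D(e_{i})\big(1-t(e_{i})/b\big)>0.
\]
Given $\tau$, choose $i$ with $\tau_{i}=1$ and condition on the
$\mathbf{z}_{j}$ with $j\neq i$. As $F$ is homogeneous of degree $m$, the
coefficient of $u_{i}^{m}$ in $F$ is the constant $F(e_{i})$. Therefore
\[
F(\mathbf{u})=F(e_{i})\prod_{l=1}^{m}(\mathbf{z}_{i}-\zeta_{l})
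\]
with complex numbers $\zeta_{l}$ that are fixed by the conditioning. Let
$\delta>0$. If $|F(\mathbf{u})|\leq\delta$, then $\mathbf{z}_{i}$ is within
$(\delta/c)^{1/m}$ of the real part of some $\zeta_{l}$. This confines
$\mathbf{z}_{i}$ to $m$ intervals of length $2(\delta/c)^{1/m}$. The standard
normal density is less than $1/2$, so conditionally, and hence unconditionally,
\begin{equation}\label{small}
\Pr(|F(\mathbf{u})|\leq\delta)\leq m(\delta/c)^{1/m}.
\end{equation}

Now let $0<a<b$ and take $\delta=(1/a-1/b)^{1/2}$. Where $a\leq t<b$, we have
$N/b<D\leq N/a$, that is, $0<F\leq\delta^{2}N$. At such a point $|F|\leq\delta$
or $N>1/\delta$. The expectation of $N(\mathbf{u})$ is a polynomial in $\tau$
and so is bounded on $(0,1]^{I_{1}}$ by a constant $K$. By (\ref{small}) and
Markov's inequality,
$\Pr(a\leq t(\mathbf{u})<b)\leq m(\delta/c)^{1/m}+K\delta$ for every $\tau$. In
view of (\ref{size}),
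\begin{equation}\label{key}
0\leq s(a)-s(b)\leq m(\delta/c)^{1/m}+K\delta.
\end{equation}
As $a\uparrow b$ we have $\delta\rightarrow0$, and thus $s(a)\rightarrow s(b)$.

\medskip\noindent
\textbf{Step 4: Conclusion.} By Steps 2 and 3, the restriction of $s$ to
$[C^{\ast},\infty)$ is continuous, starts at $\alpha^{\ast}>0$, and tends to
zero at infinity. This proves (a) and, by the intermediate value theorem, (b).
The set $\{C\in\R:s(C)\leq\alpha\}$ is not empty by (a), and it is bounded from
below since $s(C)=1$ for $C\leq0$. By right-continuity it contains its infimum
$C_{\Diamond}(\alpha)$. Finally, if $s(C)=\alpha$, then
$C_{\Diamond}(\alpha)\leq C$ and
$\alpha=s(C)\leq s(C_{\Diamond}(\alpha))\leq\alpha$. This proves (c).
$\blacksquare$

\section{Appendix: Proof of Theorem \ref{explicit}\label{appB}}

As before, write $t(u)=T(\mu_{0}+u)$.

(a) By (\ref{condUc}), the linear forms $\hat{u}_{i}=\hat{u}_{i}(u)$,
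$i\in I_{1}$, are all nonzero for almost every $u\in\R^{n}$. For such $u$ define
$w\in\R^{n}$ by $w_{i}=u_{i}/(d_{i}^{1/2}\hat{u}_{i})$ for $i\in I_{1}$ and
$w_{i}=0$ otherwise. We claim that
\begin{equation}\label{proj}
t(u)\leq\Vert w\Vert^{2}=\sum_{i\in I_{1}}\frac{u_{i}^{2}}{d_{i}\hat{u}_{i}^{2}}.
\end{equation}
For $T_{Het}$, let
$G=A\diag(d_{1}^{1/2}\hat{u}_{1},\ldots,d_{n}^{1/2}\hat{u}_{n})$, so that
$\hat{\Omega}_{Het}(u)=GG'$. Since $Ae_{i}=0$ for $i\notin I_{1}$, the matrix
$G$ has rank $q$ and $Au=Gw$. Thus $t(u)=w'G'(GG')^{-1}Gw$, and (\ref{proj})
follows because $G'(GG')^{-1}G$ is an orthogonal projection. For $T_{uc}$, we
may set $u_{i}=0$ for $i\notin I_{1}$ without changing either side of
(\ref{proj}). As $A'(AA')^{-1}A$ is an orthogonal projection, we then have
$t(u)\leq(n-k)\Vert u\Vert^{2}/\Vert\hat{u}\Vert^{2}\leq\Vert w\Vert^{2}$.

For $i\in I_{1}$ put
\[
\rho_{i}=\frac{\hat{u}_{i}(\mathbf{U})}{(1-h_{ii})\mathbf{U}_{i}}
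=1-\frac{\sum_{j\neq i}h_{ij}\mathbf{U}_{j}}{(1-h_{ii})\mathbf{U}_{i}}.
\]
By (\ref{proj}), $t(\mathbf{U})\leq L/\min_{i\in I_{1}}\rho_{i}^{2}$ almost
surely. The last fraction in the display is a ratio of independent centered
normal variables. So it is either zero or Cauchy distributed with some scale
$\gamma>0$. In the latter case its density at $x\neq0$ is
\[
\frac{\gamma}{\pi(\gamma^{2}+x^{2})}\leq\frac{1}{2\pi|x|},
\]
which is at most $1/\pi$ for $x\geq1/2$, whatever $\gamma$ is. In both cases
$\Pr(|\rho_{i}|\leq\varepsilon)\leq2\varepsilon/\pi\leq\varepsilon$ for
$0<\varepsilon\leq1/2$. Taking $\varepsilon=\sqrt{L/C}$ and summing over $i$
gives (\ref{tail}) if $\varepsilon\leq1/2$. Otherwise (\ref{tail}) is trivial,
since $n\geq2$.

We have also seen that $D$ is not identically zero, which is all that (P3) and
the right-continuity in Step 2 of Appendix \ref{appA} require of (P2). Part (c)
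of Theorem \ref{main} hence follows as in Step 4.

(b) Let $i\in I_{1}$ satisfy $e_{i}\in\spn(X)$. Then $Ae_{i}\neq0$, because
$e_{i}\notin\Ml$. Let $\mathbf{z}$ be standard normal on $\R^{n}$. Almost
surely, $\hat{u}_{j}(\mathbf{z})\neq0$ for all $j$ with $e_{j}\notin\spn(X)$,
and then $\hat{\Omega}(\mathbf{z})$ is positive definite (by Assumption
\ref{ass} in the case of $T_{Het}$). For $\lambda>0$ the vector
$\mathbf{U}^{(\lambda)}=\mathbf{z}+\lambda\mathbf{z}_{i}e_{i}$ is an admissible
disturbance vector with
$\hat{\Omega}(\mathbf{U}^{(\lambda)})=\hat{\Omega}(\mathbf{z})$. Hence
$t(\mathbf{U}^{(\lambda)})\rightarrow\infty$ almost surely as
$\lambda\rightarrow\infty$, and $s(C)=1$ for every real $C$. $\blacksquare$

\end{document}
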